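\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,cite}
\numberwithin{equation}{section}
\allowdisplaybreaks[1]
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbQ}{\mathbb{Q}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\bbF}{\mathbb{F}}
\newcommand{\bbH}{\mathbb{H}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Ut}{\mathrm{U}_2}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\vz}{\boldsymbol{z}}
\newcommand{\vw}{\boldsymbol{w}}
\newcommand{\vl}{\boldsymbol{\lambda}}
\newcommand{\vm}{\boldsymbol{\mu}}
\newcommand{\ve}{\mathbf{e}}

\title{\large\bf\boldmath Weyl invariant $E_8$ Jacobi forms over an arbitrary ring}
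\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Sakai identified the complex algebra of Weyl invariant $E_8$ weak Jacobi forms with the covariants of a binary quartic and a binary sextic. We extend this isomorphism to the integers and to every commutative ring, replacing the two binary forms by the five coefficients of a long Weierstrass equation. The resulting algebra is finitely generated over any Noetherian base. We also determine which covariants correspond to holomorphic Jacobi forms and which to cusp forms.
\end{abstract}

\section{Introduction}

The Weyl invariant weak Jacobi forms of a root system form a ring graded by weight and index. Over $\bbC$ it is a polynomial ring for $A_1$ \cite{EZ} and, by a theorem of Wirthm\"uller, for all irreducible root systems other than $E_8$ \cite{Wirthmuller}. Wang showed that $E_8$ is a true exception \cite{Wang}. Building on the Seiberg--Witten curve of the E-string \cite{ES1,Sakai11} and on the structural results of \cite{SunWang,Sakai22}, Sakai then identified the $E_8$ ring with the ring of joint covariants of a binary quartic and a binary sextic \cite{Sakai24}. In particular, it is a finitely generated $\bbC$-algebra.

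This theorem leaves two basic questions open. One is to describe the forms with integral Fourier coefficients, or with coefficients in any given ring. Already for $A_1$ the integral ring is much more complicated than the complex one; its finite generation was proved by Gritsenko and Wang \cite{GW}. The other question is to describe the holomorphic forms and cusp forms among the weak ones. For $E_8$, Sun and Wang computed the holomorphic forms of index at most $11$ \cite{SunWang}.

In this paper we answer both questions in all weights and indices. We consider equations
\begin{align}
y^2+p_1xy+p_3y=x^3+p_2x^2+p_4x+p_6,
\label{eq:long}
\end{align}
where $p_i$ is a binary form of degree $i$. Our main result, Theorem~\ref{thm:main}, says that \emph{for every commutative ring $R$, the ring $J(R)$ of $W(E_8)$-invariant weak Jacobi forms over $R$ is isomorphic to the ring of covariants of \eqref{eq:long} over $R$, and is a finitely generated $R$-algebra if $R$ is Noetherian}. For $R=\bbC$ this is Sakai's isomorphism. For $R=\bbZ$ it describes the forms with integral Fourier coefficients, and we prove this case first (Theorem~\ref{thm:integral}). The quartic and the sextic suffice exactly when $6$ is invertible in $R$ (Corollary~\ref{cor:six}). All Jacobi forms modulo a prime $\ell$ lift to $\bbZ$ exactly when $\ell\ge7$ (Corollary~\ref{cor:lift}). We do not compute a minimal set of generators over $\bbZ$.

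The second question is answered by evaluating the leading coefficient of a covariant on the normal form
\begin{align}
\begin{aligned}
y^2+huxy+X_2y={}&x^3-X_1x^2+X_3x-Qu^6-X_0u^5\\
&-X_8u^4-X_7u^3-X_6u^2-X_5u-X_4 .
\end{aligned}
\label{eq:normal}
\end{align}
Here the $X_i$ are labeled by the nodes of the affine $E_8$ diagram. Let $\varpi_1,\ldots,\varpi_8$ be the fundamental weights. Theorem~\ref{thm:holo} says that \emph{a weak Jacobi form of index $m\ge1$ is holomorphic if and only if every monomial $h^eQ^n\prod X_i^{l_i}$ of the resulting polynomial satisfies}
\begin{align}
(l_1\varpi_1+\cdots+l_8\varpi_8)^2\le 2mn,
\label{eq:criterion}
\end{align}
\emph{and is a cusp form if and only if all these inequalities are strict.}

The proofs take Sakai's theorem over $\bbC$ as input. The main step is to put the Seiberg--Witten curve in the form \eqref{eq:normal} and to show that each $X_i$ then becomes a Fourier series with integral coefficients and leading term $e^{2\pi i\varpi_i\cdot\vz}$. Finite generation needs a separate argument, because the group acting on \eqref{eq:long} is not reductive and its unipotent radical does not act freely in characteristics $2$ and $3$.

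Several ingredients come from earlier work. The index zero part of Theorem~\ref{thm:main} is the description of modular forms by Deligne and Tate \cite{Deligne}. Mohri computed Seiberg--Witten curves from pencils of plane cubics \cite{Mohri}; we combine such a pencil with the integral formulas of Artin, Rodriguez-Villegas and Tate \cite{ARVT}. Equation \eqref{eq:normal} is a standard deformation of the simple elliptic singularity $\tilde E_8$ (see e.g.~\cite{EG}), whose relation to Weyl invariant theta functions is due to Looijenga \cite{Looijenga76,Looijenga78}. For $Q=0$ it resembles the five-dimensional curve of \cite{ES2}. A criterion for a covariant to define a holomorphic Siegel modular form of genus two appears in \cite{CFG}.

\section{\boldmath Weyl invariant $E_8$ Jacobi forms}

Here we fix notation and state the results over $\bbC$ that we use.

Let $\Lambda$ be the $E_8$ lattice and $W$ its Weyl group. For $\tau\in\bbH$ and $\vz\in\Lambda\otimes\bbC$ we write $q=e^{2\pi i\tau}$ and $\ve^{\vw}=e^{2\pi i\vw\cdot\vz}$. We use Bourbaki's numbering, so that the highest root is $\theta=\varpi_8$. We put $\varpi_0=0$ and
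\begin{align}
(m_0,m_1,\ldots,m_8)=(1,2,3,4,6,5,4,3,2).
\end{align}
Thus $m_i=\varpi_i\cdot\theta$ for $i\ge1$. We write $\vw'\le\vw$ if $\vw-\vw'$ is a nonnegative linear combination of simple roots.

\begin{dfn}\label{def:Jacobi}
A weak Jacobi form of weight $k\in\bbZ$ and index $m\in\bbZ_{\ge0}$ is a holomorphic function $\varphi(\tau,\vz)$ that is $W$-invariant in $\vz$ and satisfies
\begin{align}
\varphi(\tau,\vz+\tau\vl+\vm)&=e^{-\pi im(\tau\vl^2+2\vl\cdot\vz)}\varphi(\tau,\vz)
 \qquad(\vl,\vm\in\Lambda),\label{eq:elliptic}\\
\varphi\Bigl(\frac{a\tau+b}{c\tau+d},\frac{\vz}{c\tau+d}\Bigr)
 &=(c\tau+d)^ke^{\pi imc\vz^2/(c\tau+d)}\varphi(\tau,\vz),\label{eq:modular}\\
\varphi(\tau,\vz)&=\sum_{n\ge0}\sum_{\vw\in\Lambda}c(n,\vw)q^n\ve^{\vw},
\end{align}
where $\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)$ runs over $\SL_2(\bbZ)$. We call $\vw^2-2mn$ the polarity of $(n,\vw)$. A form of index $m\ge1$ is holomorphic if all its nonzero terms have polarity $\le0$, and is a cusp form if they all have polarity $<0$.
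\end{dfn}

For a subring $R\subset\bbC$, let $J(R)=\bigoplus J_{k,m}(R)$ be the ring of weak Jacobi forms with all $c(n,\vw)\in R$. The definition for other rings is given in Section~\ref{sec:base}. By a \emph{theta series of index $m$} we mean a formal series in $R[\Lambda]((q))$ that obeys the formal version of \eqref{eq:elliptic},
\begin{align}
c(n,\vw)=c(n+\vw\cdot\vl+m\vl^2/2,\ \vw+m\vl)\qquad(\vl\in\Lambda).
\label{eq:formal}
\end{align}

Let $V_4\oplus V_6$ be the space of pairs $f=\sum_{j=0}^4\alpha_ju^{4-j}$, $g=\sum_{j=0}^6\beta_ju^{6-j}$. The upper unipotent subgroup $\Ut\subset\SL_2$ acts on it by translating $u$. We give $\alpha_j$ and $\beta_j$ index $j$ and weights $4-6j$ and $6-6j$, respectively. Let $E_4,E_6$ be the Eisenstein series and $\Theta=\sum_{\vw}q^{\vw^2/2}\ve^{\vw}$.

The coefficients of the Seiberg--Witten curve \cite{ES1,Sakai11} are explicit functions $a_0,\ldots,a_4$, $b_0,\ldots,b_6$. Each $a_j$, $b_j$ is a weak Jacobi form of index $j$ divided by a power of $E_4$ \cite[Proposition 3.1]{Sakai24}, and
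\begin{align}
a_0=\frac{E_4}{12},\qquad a_1=0,\qquad b_0=\frac{E_6}{216},\qquad b_1=-\frac{4\Theta}{E_4}.
\label{eq:ab}
\end{align}
What we need about their $q^0$-terms is recalled in Appendix~\ref{app}.

\begin{thm}[{Sakai \cite[Theorem 4.17]{Sakai24}}]\label{thm:Sakai}
The substitution $\alpha_j=a_j$, $\beta_j=b_j$ is an isomorphism of bigraded algebras
$\iota:\bbC[V_4\oplus V_6]^{\Ut}\to J(\bbC)$.
\end{thm}

\section{Covariants of Weierstrass equations}

\subsection{Covariants and semiinvariants}

This subsection introduces the ring that replaces $\bbC[V_4\oplus V_6]^{\Ut}$.

Let $\cX\cong\mathbb{A}^{21}_\bbZ$ be the space of equations \eqref{eq:long} with $p_i=\sum_{j=0}^ip_{ij}u^{i-j}v^j$. We usually set $v=1$. Let $N\cong\mathbb{A}^9_\bbZ$ be the group of substitutions $x\mapsto x+r$, $y\mapsto y+sx+t$, where $r,s,t$ are binary forms of degrees $2,1,3$, with coefficients $r_j,s_j,t_j$ numbered in the same way. It acts by
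\begin{align}
\begin{aligned}
p_1&\mapsto p_1+2s,\qquad p_2\mapsto p_2-sp_1+3r-s^2,\qquad p_3\mapsto p_3+rp_1+2t,\\
p_4&\mapsto p_4-sp_3+2rp_2-(t+rs)p_1+3r^2-2st,\\
p_6&\mapsto p_6+rp_4+r^2p_2+r^3-tp_3-t^2-rtp_1.
\end{aligned}
\label{eq:action}
\end{align}
The group $\SL_2$ acts on $(u,v)$ and normalizes $N$. Let $U=N\rtimes\Ut$, where $\Ut$ acts by $u\mapsto u+\kappa$. Invariance always means invariance under the group scheme, that is, a polynomial identity in the group parameters.

\begin{dfn}
Let $R$ be a commutative ring. The ring of covariants of \eqref{eq:long} over $R$ is $(R[\cX]^N[u,v])^{\SL_2}$. The ring of semiinvariants is $S(R)=R[\cX]^U$.
\end{dfn}

We give $p_{ij}$ degree $i$, index $j$ and weight $i-6j$. The action is homogeneous if $r_j,s_j,t_j$ have degrees $2,1,3$ and index $j$, and $\kappa$ has degree $0$ and index $1$. Hence $S(R)=\bigoplus S_{k,m}(R)$ is graded by weight $k$ and index $m$. The degree is $k+6m$.

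\begin{lem}[Roberts isomorphism]\label{lem:Roberts}
Evaluation at $(u,v)=(1,0)$ is an isomorphism from the ring of covariants onto $S(R)$. Elements of $S_{k,m}(R)$ correspond to covariants of order $k+4m$ in $u,v$.
\end{lem}
\begin{proof}
For $\Phi\in S(R)$, the function $T\mapsto\Phi(p\circ T)$ on $\SL_2$ is right $\Ut$-invariant. It is therefore a regular function of the first column $(u,v)\in\mathbb{A}^2\setminus\{0\}$ of $T$, hence a polynomial $\Psi(p;u,v)$. This is a covariant. The identity $\Psi(p;T(1,0))=\Psi(p\circ T;1,0)$, valid for every covariant, shows that the two constructions are inverse. Finally, $\mathrm{diag}(\lambda,\lambda^{-1})$ multiplies $p_{ij}$ by $\lambda^{i-2j}$, which gives the order.
\end{proof}

The binary forms
\begin{align}
\begin{aligned}
c_4&=(p_1^2+4p_2)^2-24(p_1p_3+2p_4),\\
c_6&=-(p_1^2+4p_2)^3+36(p_1^2+4p_2)(p_1p_3+2p_4)-216(p_3^2+4p_6)
\end{aligned}
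\label{eq:c4c6}
\end{align}
are $N$-invariant. We put $f=c_4/12$ and $g=-c_6/216$; the sign reflects the fact that the Tate curve has $c_4=E_4$, $c_6=-E_6$. Completing the square and the cube gives $\cX\cong N\times(V_4\oplus V_6)$ over $\bbZ[1/6]$. We may thus identify
\begin{align}
S(R)=R[V_4\oplus V_6]^{\Ut}\qquad\text{if }6\in R^\times.
\label{eq:invert6}
\end{align}
For a subring $R\subset\bbC$ we have $S(R)=S(\bbC)\cap R[\cX]$.

\subsection{Finite generation}

The action of $N$ has no global slice over $\bbZ$. We use instead subspaces that meet every orbit in a finite scheme.

\begin{prop}\label{prop:fg}
If $R$ is Noetherian, then $S(R)$ is a finitely generated $R$-algebra.
\end{prop}
\begin{proof}
Invariants commute with localization, and finite generation can be checked on a finite open cover of $\operatorname{Spec}R$. So we may assume that $R$ is an algebra over $R_0=\bbZ[1/2]$ or $R_0=\bbZ[1/3]$. Define a subspace $Y\subset\cX$ of codimension $9$ by
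\begin{align*}
&p_1=p_3=0,\quad p_{60}=p_{63}=p_{66}=0&&\text{if }R_0=\bbZ[1/2],\\
&p_2=0,\quad p_{40}=p_{44}=0,\quad p_{60}=p_{62}=p_{64}=p_{66}=0&&\text{if }R_0=\bbZ[1/3].
\end{align*}
We claim that the action map $\pi:N\times Y\to\cX$ is finite and flat over $R_0$.

By \eqref{eq:action}, an element $(r,s,t)$ sends $0\in\cX$ to
\begin{align*}
(2s,\ 3r-s^2,\ 2t,\ 3r^2-2st,\ r^3-t^2).
\end{align*}
Suppose that this point lies in $Y$, over a field that is an $R_0$-algebra. In the first case $s=t=0$, then $r_0^3=r_2^3=0$, and then $r_1^3=0$. In the second case $r=s^2/3$, so $p_{40}=p_{60}=0$ read $s_0^4=6s_0t_0$ and $s_0^6=27t_0^2$. They imply $s_0^8=\frac43s_0^8$, so $s_0=0$. In the same way $s_1=0$. Now $r=0$, and the conditions on $p_6=-t^2$ give $t_0=t_3=0$ and then $t_1=t_2=0$.

In both cases the origin is the only point of $\pi^{-1}(0)$ over any such field. Hence all coordinates of $N\times Y$ are nilpotent on $\pi^{-1}(0)$. They have positive degree and $\pi$ is homogeneous, so $\pi$ is finite by the graded Nakayama lemma. A finite map between affine spaces of the same dimension over $R_0$ is flat. This proves the claim.

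It follows that $R[N\times Y]$ is a projective $R[\cX]$-module of constant positive rank. The map $\pi$ is $N$-equivariant, with $N$ acting on the first factor, so
\begin{align*}
R[\cX]^N\subset R[N\times Y]^N=R[Y].
\end{align*}
By equivariance, the characteristic polynomial over $R[\cX]$ of an element of $R[Y]$ has $N$-invariant coefficients. Thus $R[Y]$ is integral over $R[\cX]^N$, and $R[\cX]^N$ is finitely generated by the Artin--Tate lemma.

Over a Noetherian ring, the $\SL_2$-invariants of a finitely generated algebra are finitely generated \cite[Theorem 3]{FvdK}. We apply this to $R[\cX]^N[u,v]$ and use Lemma~\ref{lem:Roberts}.
\end{proof}

\subsection{Normal form}

We next show that the integrality of a semiinvariant can be tested on the subspace $\Sigma\cong\mathbb{A}^{11}_\bbZ$ of equations \eqref{eq:normal}. Its coordinates $h,Q$ have index $0$ and weights $1,6$, and $X_i$ has index $m_i$. On $\Sigma$, \eqref{eq:c4c6} gives
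\begin{align}
\begin{aligned}
\alpha_0&=\tfrac1{12}h^4,\qquad\alpha_1=0,&\beta_0&=\tfrac1{216}h^6-4Q,\qquad\beta_1=-4X_0,\\
\alpha_2&=-\tfrac23h^2X_1,&\beta_2&=-\tfrac1{18}h^4X_1-4X_8,\\
\alpha_3&=-2hX_2,&\beta_3&=-\tfrac16h^3X_2-4X_7,\\
\alpha_4&=\tfrac43X_1^2-4X_3,&\beta_4&=\tfrac29h^2X_1^2-\tfrac13h^2X_3-4X_6,\\
\beta_5&=\tfrac23hX_1X_2-4X_5,\quad&\beta_6&=-\tfrac8{27}X_1^3+\tfrac43X_1X_3+X_2^2-4X_4.
\end{aligned}
\label{eq:abX}
\end{align}

The \emph{fiber at infinity} of \eqref{eq:long} is the Weierstrass cubic with coefficients $p_{i0}$. Its discriminant $\Delta$ lies in $S_{12,0}(\bbZ)$, and
\begin{align}
\Delta|_\Sigma=Q(h^6-432Q).
\label{eq:Delta}
\end{align}
For a Weierstrass cubic $E$ over a ring $B$, let $\cX_E\cong\mathbb{A}^{16}_B$ be the space of equations with fiber $E$ at infinity. We regard it as a $B$-module graded by the index, with origin $p_i=p_{i0}u^i$. The normal subgroup $U_+=\{r_0=s_0=t_0=0\}$ of $U$ acts on $\cX_E$. The infinitesimal action of $U$ at the origin is the linear map $D$ that sends $(r,s,t,\kappa)$ to
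\begin{align}
(2s,\ 3r-sp_1,\ rp_1+2t,\ 2rp_2-sp_3-tp_1,\ rp_4-tp_3)+\kappa\,\frac{dp}{du}.
\label{eq:D}
\end{align}
Let $D_+:\operatorname{Lie}U_+\to\cX_E$ be its part of positive index.

\begin{lem}\label{lem:slice}
{\rm(1)} If $D_+$ is injective and its image has a graded complement $K$, then the action map $U_+\times K\to\cX_E$ is an isomorphism.

{\rm(2)} If $E$ is $y^2+hxy=x^3-Q$ with $h\in B^\times$, then $D$ induces an isomorphism $\operatorname{Lie}U\to\cX/\Sigma$ of $B$-modules. In particular, {\rm(1)} applies with $K=\Sigma\cap\cX_E$.
\end{lem}
\begin{proof}
(1) The map is homogeneous, all coordinates have positive index, and the linear part is invertible. It can therefore be inverted by induction on the index.

(2) Coordinates on $\cX/\Sigma$ are given by the nonconstant terms of $p_4,p_3,p_2$ and by $p_{11}$. By \eqref{eq:D}, their variations are the nonconstant terms of $-hut$, $hur+2t$, $3r-hus$, and the element $2s_1+h\kappa$. Any prescribed values determine $t,r,s,\kappa$ successively and uniquely.
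\end{proof}

\begin{lem}\label{lem:pure}
For every abelian group $M$, pullback along the action map $U\times\Sigma\to\cX$ gives injections
\begin{align*}
\bbZ[\cX]\otimes M\to\bbZ[U\times\Sigma]\otimes M,\qquad
\bigl(\bbZ[\cX]/(\Delta)\bigr)\otimes M\to\bigl(\bbZ[U\times\Sigma]/(Q)\bigr)\otimes M.
\end{align*}
\end{lem}
\begin{proof}
First let $M$ be a field. By Lemma~\ref{lem:slice} (2), the action map is \'etale at the point formed by the identity and the equation $y^2+uxy=x^3$. By \eqref{eq:Delta}, near this point the preimage of $\{\Delta=0\}$ is $\{Q=0\}$. So the images of $U\times\Sigma$ and of $\{Q=0\}$ contain nonempty open subsets of $\cX$ and of $\{\Delta=0\}$, respectively.

The polynomial $\Delta$ is irreducible over every field. Indeed, over an algebraically closed field its zero set consists of the translates of the cubics $y^2+p_{10}xy=x^3+p_{20}x^2$ and is thus irreducible, and $\Delta$ is not a proper power by \eqref{eq:Delta}. Hence both maps are injective when $M$ is a field.

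The four rings are torsion-free. The cases $M=\bbQ$ and $M=\bbF_\ell$ therefore show that the maps over $\bbZ$ are injective with torsion-free cokernel. Such maps remain injective after tensoring with any $M$.
\end{proof}

\section{Integral model of the Seiberg--Witten curve}

\subsection{Pencil of cubics}

In this subsection we construct an equation \eqref{eq:long} whose coefficients are integral Fourier series and whose semiinvariants are Jacobi forms.

We use the following result of \cite{ARVT}; see also \cite[Theorem 2.8 and Lemma 2.9]{CFS}. There are integral polynomials $p_i(C)$ ($i=1,2,3,4,6$), homogeneous of degree $i$ in the coefficients of a ternary cubic $C$, with two properties. For a Weierstrass cubic they return its coefficients. The polynomials $c_4(C),c_6(C)$ formed from them by \eqref{eq:c4c6} satisfy $c_i(C\circ T)=(\det T)^ic_i(C)$ for $T\in\mathrm{GL}_3$.

Two cubics $F,G$ define the point $p(uF+G)$ of $\cX$. Let $\Phi[F,G]$ be the value of $\Phi\in S_{k,m}(\bbC)$ there. By \eqref{eq:invert6} it depends only on $c_4(uF+G)$ and $c_6(uF+G)$, so
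\begin{align}
\Phi[\lambda F\circ T,(\mu G+\kappa F)\circ T]=(\det T)^{k+6m}\lambda^{k+5m}\mu^m\,\Phi[F,G].
\label{eq:scaling}
\end{align}
If $C$ vanishes at the three coordinate points, its Cremona transform is the cubic $C^\dagger=C(x_2x_3,x_3x_1,x_1x_2)/(x_1x_2x_3)$. For two such cubics,
\begin{align}
\Phi[F^\dagger,G^\dagger]=\Phi[F,G].
\label{eq:Cremona}
\end{align}
To see this, let $\Omega=x_1dx_2\wedge dx_3+\text{cyclic terms}$. Reduction to Weierstrass form shows that, for smooth $C$, the numbers $c_i(C)$ depend only on the curve together with the residue of $\Omega/C$. The birational map $x_i\mapsto1/x_i$ pulls $\Omega/C$ back to $\Omega/C^\dagger$. Hence $c_i(C^\dagger)=c_i(C)$ for generic $C$ through the coordinate points, and so for all such $C$.

We realize $\Lambda$ in the hyperplane $z_1+\cdots+z_9=0$ as the lattice generated by $A_8$ and the root $\rho=\frac13(2,2,2,-1,\ldots,-1)$. Then $W$ is generated by the permutations of the $z_i$ and the reflection in $\rho$. Put $B=\bbZ[e^{\pm2\pi iz_1},\ldots,e^{\pm2\pi iz_9}][[q]]$.

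Let $\nu\in\bbC$, $\zeta=e^{2\pi i\nu}$ and $\varepsilon=1-\zeta$. The Tate curve
\begin{align}
F=y^2+xy-x^3-e_4x-e_6=0,\qquad e_4,e_6\in q\bbZ[[q]],
\end{align}
is parametrized by $x=\wp(\nu)/(2\pi i)^2-1/12$ and $2y+x=\wp'(\nu)/(2\pi i)^3$, for the lattice $\bbZ+\tau\bbZ$. By Tate's series \cite[Chapter V]{Silverman}, $x=\varepsilon^{-2}+\cdots$ and $y=\varepsilon^{-3}+\cdots$ are Laurent series in $\varepsilon$ over $\bbZ[[q]]$. Define
\begin{align}
\sigma(\nu)=(\zeta^{\frac12}-\zeta^{-\frac12})\prod_{n\ge1}\frac{(1-q^n\zeta)(1-q^n\zeta^{-1})}{(1-q^n)^2},\qquad
\gamma(\nu)=\prod_{i=1}^9\frac{\sigma(\nu-z_i)}{\sigma(\nu)}.
\end{align}
For integers $n,n'$ and $j=c\tau+d$, the classical transformation laws are
\begin{align}
\begin{aligned}
\sigma(\nu+n\tau+n')&=(-1)^{n+n'}e^{-\pi i(n^2\tau+2n\nu)}\sigma(\nu),\\
\sigma\bigl(\nu/j;(a\tau+b)/j\bigr)&=j^{-1}e^{\pi ic\nu^2/j}\sigma(\nu;\tau).
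\end{aligned}
\label{eq:sigma}
\end{align}
Since $\sum z_i=0$, the function $\gamma$ is elliptic, has poles only on the lattice, and lies in $\varepsilon^{-9}B[[\varepsilon]]$. The monomials $1,x,y,x^2,xy,y^2,x^2y,xy^2,y^3$ have leading terms $1,\varepsilon^{-2},\varepsilon^{-3},\ldots,\varepsilon^{-9}$. Subtracting them in turn, we write $\gamma=G(x,y)$ as their linear combination. The coefficients of $G=G_{\tau,\vz}$ are holomorphic in $(\tau,\vz)$ and lie in $B$. We homogenize $F$ and $G$ to ternary cubics.

The space $S_{4,1}(\bbC)$ is spanned by $\delta=2\alpha_0\beta_1-3\alpha_1\beta_0$. At $\vz=0$ we have $\gamma=1$, so $uF+G$ is $u$ times the Tate cubic with $e_6$ replaced by $e_6-1/u$. This gives $f=E_4u^4/12$ and $g=E_6u^6/216-4u^5$. Therefore
\begin{align}
\alpha_0[F,G]=\frac{E_4}{12},\qquad\beta_0[F,G]=\frac{E_6}{216},\qquad
\delta[F,G]\big|_{\vz=0}=-\frac{2E_4}{3},
\label{eq:values}
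\end{align}
where the first two values do not depend on $G$.

\begin{prop}\label{prop:pencil}
If $\Phi\in S_{k,m}(\bbC)$, then $\varphi=\Phi[F,G]$ lies in $J_{k,m}(\bbC)$.
\end{prop}
\begin{proof}
The function $\varphi$ is holomorphic, is symmetric in the $z_i$, and has no negative powers of $q$. For $\vl,\vm\in A_8$, the shift $\vz\mapsto\vz+\tau\vl+\vm$ multiplies $G$ by $e^{-\pi i(\tau\vl^2+2\vl\cdot\vz)}$, by \eqref{eq:sigma}. So \eqref{eq:elliptic} holds for $A_8$.

A modular transformation of $(\tau,\nu,\vz)$ changes the vector $(x,y,1)$ by a matrix $T$ of determinant $j^5$. The new cubics satisfy $F'\circ T=j^6F$ and $G'\circ T=e^{\pi ic\vz^2/j}G+\kappa F$ for some $\kappa$. Since $6(k+5m)-5(k+6m)=k$, \eqref{eq:scaling} gives \eqref{eq:modular}.

Now take $(\tau,\vz)$ generic. Let $z_0=z_1+z_2+z_3$, so that the reflection in $\rho$ is $\vz'=\vz-z_0\rho$. Put
\begin{gather*}
\xi(\nu)=\sigma(\nu)^3(x,y,1),\qquad\sigma_i=\sigma(\nu-z_i),\qquad\tilde\sigma_i=\sigma(\nu+z_0-z_i),\\
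L(\nu)=(\tilde\sigma_1\sigma_2\sigma_3,\ \sigma_1\tilde\sigma_2\sigma_3,\ \sigma_1\sigma_2\tilde\sigma_3).
\end{gather*}
The entries of $L/\sigma^3$ are elliptic with at most a triple pole at $0$, so $L=T\xi$ for a matrix $T$ independent of $\nu$. Let $\Pi=\sigma(z_1-z_2)\sigma(z_2-z_3)\sigma(z_3-z_1)$. The matrix with columns $L(z_1),L(z_2),L(z_3)$ is diagonal, with determinant $-\Pi^2\sigma(z_0)^3$. By the Frobenius--Stickelberger formula, $\det(\xi(z_1),\xi(z_2),\xi(z_3))$ is a nonzero constant times $\Pi\sigma(z_0)$. Thus $\det T$ is a nonzero constant times $\Pi\sigma(z_0)^2$. Denote by primes the objects built from $\vz'$. As $\Pi'=\Pi$ and $z_0'=-z_0$, we obtain $\det T'=\det T$.

The cubics $F_1=F\circ T^{-1}$ and $G_1=G\circ T^{-1}$ satisfy $F_1(L)=0$ and $G_1(L)=\sigma_1\cdots\sigma_9$. In particular they vanish at the coordinate points. Set $\nu'=\nu+z_0/3$. Replacing $(\nu,\vz)$ by $(\nu',\vz')$ exchanges $\sigma_i$ and $\tilde\sigma_i$ for $i\le3$ and fixes $\sigma_i$ for $i>3$. Direct substitution gives
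\begin{align*}
C^\dagger(L'(\nu'))=\frac{\tilde\sigma_1\tilde\sigma_2\tilde\sigma_3}{\sigma_1\sigma_2\sigma_3}\,C(L(\nu)).
\end{align*}
Hence $F_1^\dagger$ and $G_1^\dagger-G_1'$ vanish on the curve $F_1'=0$. That is, $F_1^\dagger=\lambda F_1'$ and $G_1^\dagger=G_1'+\kappa F_1'$. From \eqref{eq:scaling} and \eqref{eq:Cremona} we get
\begin{align*}
\varphi(\tau,\vz)=\lambda^{k+5m}\varphi(\tau,\vz'),
\end{align*}
with $\lambda$ independent of $\Phi$. Taking $\Phi=\alpha_0,\beta_0$ shows that $\lambda=\pm1$. For $\Phi=\delta$, the holomorphic functions $\varphi(\tau,\vz)$ and $\varphi(\tau,\vz')$ then have the same square. By \eqref{eq:values} they have the same nonzero restriction to $\vz=0$, so they are equal. Thus $\lambda=1$, and every $\varphi$ is $W$-invariant.

Finally, the $W$-translates of $A_8$ generate $\Lambda$, so \eqref{eq:elliptic} holds for $\Lambda$.
\end{proof}

\subsection{Comparison of the two curves}

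The following rigidity property lets us identify the pencil with the Seiberg--Witten curve without computing its coefficients.

\begin{lem}\label{lem:rigid}
A bigraded $\bbC$-algebra endomorphism $\psi$ of $S(\bbC)$ that fixes $\alpha_0,\beta_0$ and $\delta$ is the identity.
\end{lem}
\begin{proof}
Write $S=S(\bbC)$ and $P=\bbC[V_4\oplus V_6]$. Translation by $\kappa$ adds $\kappa$ to both $u_f=\alpha_1/(4\alpha_0)$ and $u_g=\beta_1/(6\beta_0)$. Therefore
\begin{align}
P[\alpha_0^{-1}]=S[\alpha_0^{-1}][u_f],\qquad P[\beta_0^{-1}]=S[\beta_0^{-1}][u_g]
\label{eq:local}
\end{align}
are polynomial rings in one variable. Extend $\psi$ to $P[(\alpha_0\beta_0)^{-1}]$ by fixing $u_f$. The extension is bigraded and commutes with translations. It also fixes $u_g=u_f+\delta/(12\alpha_0\beta_0)$. So it preserves both rings \eqref{eq:local} and their intersection $P$.

The bigraded component of $P$ containing $\alpha_4$ is one-dimensional, so $\psi(\alpha_4)=\lambda\alpha_4$ for some $\lambda$. Applying translations gives $\psi(\alpha_j)=\lambda\alpha_j$ for all $j$, and $j=0$ gives $\lambda=1$. The same argument applies to the $\beta_j$.
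\end{proof}

\begin{rem}
The spaces $S_{4,0},S_{6,0},S_{4,1}$ are one-dimensional, and they are scaled independently by the scalings of $f$, $g$ and $u$. By the lemma, the group of bigraded automorphisms of the algebra $J(\bbC)$ is therefore $(\bbC^\times)^3$. Its weight spaces form the trigrading of \cite[Section 4.2]{Sakai24}. This gives an intrinsic description of that grading, whose interpretation was left open there.
\end{rem}

Let $\hat h,\hat Q,\chi_0,\ldots,\chi_8$ be the formal series obtained by solving \eqref{eq:abX} for $h,Q,X_0,\ldots,X_8$ when $\alpha_j=a_j$ and $\beta_j=b_j$, with
\begin{align}
\hat h=E_4^{1/4}=1+O(q),\qquad\hat Q=(\hat h^6-E_6)/864=q+O(q^2).
\end{align}
Each $\chi_i$ is a $W$-invariant theta series of index $m_i$ without negative powers of $q$. By construction,
\begin{align}
\iota(\Phi)=\Phi|_\Sigma(\hat h,\hat Q,\chi_0,\ldots,\chi_8).
\label{eq:subst}
\end{align}

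\begin{prop}\label{prop:int}
The series $\hat h,\hat Q,\chi_0,\ldots,\chi_8$ have integral coefficients.
\end{prop}
\begin{proof}
By Proposition~\ref{prop:pencil} and Theorem~\ref{thm:Sakai}, $\Phi\mapsto\iota^{-1}(\Phi[F,G])$ is a bigraded endomorphism of $S(\bbC)$. It sends $\delta$ to a multiple of $\delta$. Comparing \eqref{eq:ab} with \eqref{eq:values} and using $\Theta(\tau,0)=E_4$, we see that it fixes $\alpha_0,\beta_0,\delta$. By Lemma~\ref{lem:rigid}, $\Phi[F,G]=\iota(\Phi)$ for all $\Phi$.

The equation $p(uF+G)$ is defined over $B$, and its fiber at infinity is the Tate curve, which reduces to $y^2+xy=x^3$ modulo $q$. By the index zero part of Lemma~\ref{lem:slice} (2) and Hensel's lemma, a substitution with $r_0,s_0,t_0\in q\bbZ[[q]]$ brings this fiber to the form $y^2+hxy=x^3-Q$ with $h\equiv1\bmod q$. By Lemma~\ref{lem:slice}, an element of $U_+(B)$ then moves the whole equation to a point of $\Sigma(B)$.

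At this point $\alpha_1=0=a_1$, and every semiinvariant $\Phi$ takes the value $\iota(\Phi)$. By \eqref{eq:local}, it follows that $\alpha_j=a_j$ and $\beta_j=b_j$ there. So the point is $(\hat h,\hat Q,\chi_0,\ldots,\chi_8)$, and these series lie in $B$.
\end{proof}

\section{Fourier coefficients and isomorphism}

\subsection{Triangularity}

We now show that the substitution \eqref{eq:subst} is unitriangular. Order the pairs $(n,\vw)\in\bbZ\times\Lambda$ by
\begin{align}
(n',\vw')\preceq(n,\vw)\quad\Longleftrightarrow\quad n'\ge n\ \text{ and }\ \vw'\le\vw+(n'-n)\theta.
\end{align}
This is the dominance order of the affine root system, and it is compatible with addition. For a fixed index $m$, we call $(n,\vw)$ \emph{dominant} if
\begin{align}
\vw=\sum_{i=0}^8l_i\varpi_i,\qquad\sum_{i=0}^8l_im_i=m,\qquad l_i\in\bbZ_{\ge0}.
\label{eq:dominant}
\end{align}
The $l_i$ are determined by $\vw$ and $m$. For $m\ge1$, the group $W$ and the translations in \eqref{eq:formal} act on pairs as the affine Weyl group acts on weights of level $m$. Each orbit contains exactly one dominant pair, and this pair is its greatest element \cite[Proposition 3.12 and Chapter 6]{Kac}. The polarity is constant on orbits. A theta series of index $0$ involves only the pairs $(n,0)$, which are dominant.

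\begin{lem}\label{lem:polarity}
If $(n',\vw')\preceq(n,\vw)$ are dominant, then $\vw'^2-2mn'\le\vw^2-2mn$.
\end{lem}
\begin{proof}
The vector $\vw+\vw'$ pairs nonnegatively with the simple roots, and its product with $\theta$ is at most $2m$. Hence
\begin{align*}
\vw'^2-\vw^2=(\vw+\vw')\cdot(\vw'-\vw)\le(n'-n)(\vw+\vw')\cdot\theta\le2m(n'-n),
\end{align*}
which is the assertion.
\end{proof}

\begin{prop}\label{prop:leading}
The series $\chi_i$ is the sum of $\ve^{\varpi_i}$ and terms with $(n,\vw)\prec(0,\varpi_i)$.
\end{prop}
\begin{proof}
It suffices to examine dominant pairs. Let $\eta$ be the vector with coordinates $(2,\frac83,\frac72,5,4,3,2,1)$ in the basis of simple roots. From \eqref{eq:Cartan} we read off
\begin{align}
\eta\le\theta,\qquad(m_j-1)\eta\le\varpi_j\le m_j\eta\qquad(0\le j\le8).
\label{eq:eta}
\end{align}
If $(n,\vw)$ is dominant of index $m_i$ and $n\ge1$, then $\vw\le m_i\eta\le\varpi_i+n\theta$, as required.

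It remains to consider the $q^0$-term. For $\chi_0=\Theta/E_4$ it is $1$. For $i\ge1$ it is a polynomial of degree at most $m_i$ in the orbit sums $o_j=\sum_{\vw\in W\varpi_j}\ve^{\vw}$ ($1\le j\le8$), where $\deg o_j=m_j$; see Appendix~\ref{app}. Every exponent $\vw$ occurring in $\prod o_j^{l_j}$ satisfies $\vw\le\sum l_j\varpi_j$. If this monomial has degree less than $m_i$, then $\vw\le(m_i-1)\eta\le\varpi_i$, and $\vw\ne\varpi_i$ because $\vw\cdot\theta<m_i$. The part of degree $m_i$ is listed in \eqref{eq:chitop}. It consists of $o_i$ and of monomials with $\sum l_j\varpi_j<\varpi_i$, by \eqref{eq:ineq}.
\end{proof}

\subsection{Integral forms, holomorphic forms and cusp forms}

Let $\Phi\in S_{k,m}(\bbC)$, and let $c(n,\vw)$ be the Fourier coefficients of $\iota(\Phi)$. To a monomial $h^eQ^n\prod X_i^{l_i}$ of weight $k$ and index $m$ we attach the dominant pair $(n,\sum l_i\varpi_i)$. The pair determines the monomial, since $e$ is fixed by the weight. Let $C(n,\vw)$ be the coefficient of this monomial in $\Phi|_\Sigma$, and put $C(n,\vw)=0$ if there is no such monomial. By \eqref{eq:subst} and Propositions~\ref{prop:int} and~\ref{prop:leading}, for every dominant pair $\pi$ we have
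\begin{align}
c(\pi)=C(\pi)+\sum_{\pi'\succ\pi}t_{\pi\pi'}C(\pi'),\qquad t_{\pi\pi'}\in\bbZ.
\label{eq:triangular}
\end{align}
The sum runs over the finitely many dominant pairs $\pi'=(n',\vw')\succ\pi$ with $n'\ge0$.

\begin{thm}\label{thm:integral}
The Fourier coefficients of $\iota(\Phi)$, the coefficients of $\Phi|_\Sigma$, and the coefficients of $\Phi$ as a polynomial in the $p_{ij}$ generate the same additive subgroup of $\bbC$. Consequently $\iota$ restricts to an isomorphism $S(R)\cong J(R)$ for every subring $R\subset\bbC$, and $J(\bbZ)$ is a finitely generated ring.
\end{thm}
\begin{proof}
The system \eqref{eq:triangular} is invertible over $\bbZ$, and every Fourier coefficient equals one at a dominant pair. So the first two groups coincide; call them $M_0$. The third group contains $M_0$, since $\Sigma$ is a coordinate subspace. Conversely, the pullback of $\Phi$ to $U\times\Sigma$ is $\Phi|_\Sigma$, which vanishes modulo $M_0$. By Lemma~\ref{lem:pure} with $M=\bbC/M_0$, so does $\Phi$. The remaining assertions follow from Theorem~\ref{thm:Sakai} and Proposition~\ref{prop:fg}.
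\end{proof}

\begin{thm}\label{thm:holo}
Let $\Phi\in S_{k,m}(\bbC)$ be nonzero, with $m\ge1$. Then
\begin{align}
\max_{c(n,\vw)\ne0}(\vw^2-2mn)=\max_{C(n,\vw)\ne0}(\vw^2-2mn).
\end{align}
In particular, $\iota(\Phi)$ is holomorphic if and only if every monomial $h^eQ^n\prod X_i^{l_i}$ of $\Phi|_\Sigma$ satisfies \eqref{eq:criterion}. It is a cusp form if and only if every such monomial satisfies the strict inequality.
\end{thm}
\begin{proof}
Both maxima may be taken over dominant pairs. By \eqref{eq:triangular} and its inverse, the dominant pairs with $c\ne0$ and those with $C\ne0$ have the same maximal elements for $\preceq$. Every pair in either set lies below one of these finitely many elements. By Lemma~\ref{lem:polarity}, both maxima are attained among them.
\end{proof}

\begin{rem}
Both theorems are applied by substituting \eqref{eq:abX} into a polynomial in $a_j,b_j$; no Fourier expansion is needed. For example, the expressions for the weight $4$ forms $A_2,A_3$ in \cite[Appendix B]{Sakai24} become
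\begin{align*}
A_2&=h^4X_0^2+\tfrac19\Delta h^2X_1,\\
A_3&=h^4X_0^3+\tfrac1{28}\Delta\,(h^4X_7-4h^2X_0X_1+36hQX_2),
\end{align*}
with $\Delta=Q(h^6-432Q)$. So their Fourier coefficients have least common denominators $9$ and $28$. Since $\varpi_1^2=4$, $\varpi_7^2=6$ and $\varpi_2^2=8$, all monomials satisfy \eqref{eq:criterion}, in agreement with the known holomorphy of these forms.
\end{rem}

\section{Arbitrary base rings}\label{sec:base}

\subsection{Jacobi forms over a ring}

We recall the geometric definition, which parallels Katz's definition of modular forms \cite{Katz}.

Let $\cM$ be the moduli stack of elliptic curves over $\bbZ$, with universal curve $\mathcal{E}$ and Hodge bundle $\omega$. Let $\mathcal{P}$ be the Poincar\'e bundle on $\mathcal{E}\times\mathcal{E}$, trivialized along the axes and of degree $2$ on the diagonal. Write $\vz^2/2=\sum_{i\le j}n_{ij}x_ix_j$ in coordinates for a basis of $\Lambda$. The Looijenga line bundle on $\mathcal{E}\otimes\Lambda$ is $\mathcal{L}=\bigotimes_{i\le j}(\mathrm{pr}_i,\mathrm{pr}_j)^*\mathcal{P}^{n_{ij}}$. It is relatively ample, and the action of $W$ lifts uniquely to $\mathcal{L}$ so as to be trivial along the zero section. The direct image $\cT_m$ of $\mathcal{L}^m$ is a vector bundle on $\cM$ whose formation commutes with base change. Put $\cT=\bigoplus_{m\ge0}\cT_m$.

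We use two standard facts.
\begin{enumerate}
\item[(a)] The pullback of $\cT_m$ to the Tate curve over $\bbZ((q))$ is the module of theta series of index $m$ with integral coefficients. This identification respects products, the action of $W$, and the analytic Fourier expansion (see \cite[Chapter II]{FC} and \cite{Ando}). For $m\ge1$ the module has a basis indexed by $\Lambda/m\Lambda$, which $W$ permutes.
\item[(b)] If $\mathcal{V}$ is a vector bundle on $\cM$ and $M$ is an abelian group, then a section of $\mathcal{V}\otimes M$ that vanishes on the Tate curve is zero.
\end{enumerate}
Fact (b) is the $q$-expansion principle. By direct limits and extensions it reduces to $M=\bbZ$ and $M=\bbF_\ell$, where it holds because $\cM$ and $\cM_{\bbF_\ell}$ are integral and the Tate curve dominates them.

\begin{dfn}
For a commutative ring $R$, let $J_{k,m}(R)$ be the module of $W$-invariant sections of $\cT_m\otimes\omega^k\otimes R$ whose expansion on the Tate curve has no negative powers of $q$. Put $J(R)=\bigoplus J_{k,m}(R)$.
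\end{dfn}

For $R=\bbC$ this is Definition~\ref{def:Jacobi}, by GAGA. By (b) with $M=\bbC/R$, it also agrees with the earlier definition for $R\subset\bbC$.

\subsection{Isomorphism}

Neither $S(R)$ nor $J(R)$ commutes with base change, so the general case is not obtained by tensoring Theorem~\ref{thm:integral} with $R$. We pass to sheaves on $\cM$.

\begin{thm}\label{thm:main}
For every commutative ring $R$ there is an isomorphism of bigraded $R$-algebras
\begin{align}
J(R)\ \cong\ S(R)\ \cong\ \bigl(R[\cX]^N[u,v]\bigr)^{\SL_2},
\end{align}
under which $\Phi\in S(R)$ has the Fourier expansion \eqref{eq:subst}. If $R$ is Noetherian, then $J(R)$ is a finitely generated $R$-algebra.
\end{thm}
\begin{proof}
By Lemma~\ref{lem:Roberts} and Proposition~\ref{prop:fg}, only the first isomorphism remains to be proved.

\emph{Step 1: the sheaf of semiinvariants.} Let $B_0=\bbZ[p_{i0}][\Delta^{-1}]$. The stack $\cM$ is the quotient of $\operatorname{Spec}B_0$ by $(U/U_+)\rtimes\mathbb{G}_m$, where $\mathbb{G}_m$ acts by the weight. So $\bbZ[\cX][\Delta^{-1}]^{U_+}$ defines a sheaf of algebras $\cS=\bigoplus\cS_m$ on $\cM$, graded by the index.

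For an elliptic curve $E$ over any field, $D_+$ is injective. Indeed, take a homogeneous element of its kernel and set $u=1$ in \eqref{eq:D}. The last term becomes $(i\kappa p_{i0})_i$, which is the effect of an infinitesimal scaling of $x$ and $y$. We thus obtain an infinitesimal change of coordinates that fixes the equation of $E$. It is trivial, because $E$ has no nonzero vector field vanishing at the origin.

Hence $D_+$ is a split injection over $B_0$. By Lemma~\ref{lem:slice} (1), $\cS$ is locally a polynomial algebra on generators of positive index, and its formation commutes with base change. In particular each $\cS_m$ is a vector bundle, and
\begin{align}
\bigoplus_{k,m}H^0(\cM,\cS_m\otimes\omega^k\otimes R)=S(R)[\Delta^{-1}].
\label{eq:sections}
\end{align}
Write the Tate curve as $y^2+\hat hxy=x^3-\hat Q$. By Lemma~\ref{lem:slice} (2), the pullback of $\cS$ to it is $\bbZ((q))[X_0,\ldots,X_8]$.

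\emph{Step 2: $\cS\cong\cT^W$.} The stack $\cM_\bbQ$ is the quotient of $\operatorname{Spec}\bbQ[E_4,E_6,\Delta^{-1}]$ by $\mathbb{G}_m$, so sheaves on it are equivalent to their graded modules of sections. Theorem~\ref{thm:integral} for $R=\bbQ$ therefore gives an isomorphism $\iota:\cS_\bbQ\to\cT^W_\bbQ$. On the Tate curve it is the substitution $X_i\mapsto\chi_i$, by \eqref{eq:subst}.

The $W$-invariant integral theta series of index $m$ have a $\bbZ((q))$-basis formed by the orbit sums of the dominant pairs $(0,\vw)$. By Propositions~\ref{prop:int} and~\ref{prop:leading}, the monomials $\prod\chi_i^{l_i}$ of index $m$ are expressed in this basis by a matrix over $\bbZ[[q]]$ that is unitriangular modulo $q$. So they also form a basis, and both $\iota$ and $\iota^{-1}$ are integral on the Tate curve.

The sheaf $\cT_m^W$ is a vector bundle, being the kernel of a map of vector bundles on a regular stack of dimension two. Apply (b) with $M=\bbQ/\bbZ$ to the bundles of homomorphisms between $\cS_m$ and $\cT_m^W$. It shows that $\iota$ and $\iota^{-1}$ are defined over $\bbZ$. We identify $\cS$ with $\cT^W$.

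\emph{Step 3: base change.} Since $W$ is finite, $\cT$ is integral over $\cS$, so $\operatorname{Spec}\cT\to\operatorname{Spec}\cS$ is surjective. It is then surjective over every field-valued point of $\cM$. The fibers of $\cS$ are polynomial rings, hence reduced, so $\cS_m\to\cT_m$ is injective on every fiber. Thus $\cT_m/\cS_m$ is a vector bundle.

Let $\varphi$ be a $W$-invariant section of $\cT_m\otimes\omega^k\otimes R$. On the Tate curve $W$ permutes a basis, so taking invariants there commutes with tensoring by $R$. By Step 2, the image of $\varphi$ in $(\cT_m/\cS_m)\otimes\omega^k\otimes R$ vanishes on the Tate curve. By (b) it is zero. Hence the ring of all $W$-invariant sections over $R$ is the ring \eqref{eq:sections}.

\emph{Step 4: the cusp.} By \eqref{eq:subst}, elements of $S(R)$ have no negative powers of $q$. Conversely, suppose that $\Phi/\Delta^d$ has none, where $\Phi\in S(R)$ is homogeneous and $d\ge1$. Then the $q^0$-term of $\Phi$ vanishes. The relation \eqref{eq:triangular} holds over $R$ and shows that $Q$ divides $\Phi|_\Sigma$. By Lemma~\ref{lem:pure}, $\Delta$ divides $\Phi$ in $R[\cX]$. The quotient is invariant, because the primitive polynomial $\Delta$ is not a zero divisor over any ring. By induction on $d$, $\Phi/\Delta^d\in S(R)$.
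\end{proof}

By Lemma~\ref{lem:Roberts}, the bound $k\ge-4m$ for nonzero forms, conjectured in \cite{SunWang} and proved over $\bbC$ in \cite{Sakai24}, thus holds over every ring. So does Theorem~\ref{thm:holo}, whose proof uses only \eqref{eq:triangular}. We finish by determining the exceptional primes.

\begin{cor}\label{cor:six}
The bigraded $R$-algebras $J(R)$ and $R[V_4\oplus V_6]^{\Ut}$ are isomorphic if and only if $6\in R^\times$.
\end{cor}
\begin{proof}
Sufficiency follows from \eqref{eq:invert6}. If they are isomorphic, then $\Delta$ is a polynomial in modular forms of weights $4$ and $6$ over $R$, and hence over every residue field of $R$. In characteristics $2$ and $3$ this is impossible: the ring of modular forms is then a polynomial ring in the Hasse invariant and $\Delta$ \cite[Proposition 6.2]{Deligne}.
\end{proof}

\begin{cor}\label{cor:lift}
For a prime $\ell$, the reduction map $J(\bbZ)\to J(\bbF_\ell)$ is surjective if and only if $\ell\ge7$.
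\end{cor}
\begin{proof}
Since $S(\bbZ)$ is saturated in $\bbZ[\cX]$, the map $S(\bbZ)/\ell\to S(\bbF_\ell)$ is injective. So we have to compare $\dim S_{k,m}(\bbF_\ell)$ with $\dim S_{k,m}(\bbQ)$.

The polynomials $p_{10}$, $p_{10}^2+4p_{20}$ and $\beta_2$ are semiinvariants modulo $2$, $3$ and $5$, respectively. For the last one, note that translation sends $\beta_2$ to $\beta_2+5\kappa\beta_1+15\kappa^2\beta_0$. They have $(k,m)=(1,0),(2,0),(-6,2)$, and in these three cases $S_{k,m}(\bbQ)=0$ by \eqref{eq:invert6}.

For $\ell\ge7$ we use \eqref{eq:invert6} and an argument of Andersen and Jantzen \cite{AJ}. The class of $\SL_2$-modules with a good filtration is closed under tensor products, direct summands and cokernels of injections. For such a module, the dimension of the $\Ut$-invariants of each weight is given by the character, as in characteristic zero \cite[II.4]{Jantzen}. Let $V$ be $V_4^*$ or $V_6^*$. Its highest weight is less than $\ell$, so it is an irreducible induced module. For $i\le6$ the module $\bigwedge^iV$ is a summand of $V^{\otimes i}$, and for $i\ge7$ it is trivial or zero. Thus all exterior powers have good filtrations. By induction along the Koszul complex, so do all symmetric powers of $V$. Hence every $\operatorname{Sym}^aV_4^*\otimes\operatorname{Sym}^bV_6^*$ has a good filtration, and the dimensions agree.
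\end{proof}

\appendix
\section{Leading Fourier coefficients}\label{app}

The $q^0$-terms of $a_j,b_j$ are given in \cite[Appendix B]{ES1} and in \cite[Section 2.3]{Sakai22}, where $o_j$ is denoted by $w_j$. With $\deg o_i=m_i$, they are polynomials of degree at most $j$ in $o_1,\ldots,o_8$. Writing $\sim$ for the part of degree $j$, we have
\begin{align}
\begin{aligned}
a_2&\sim-\tfrac23o_1+12o_8,\qquad a_3\sim-2o_2,\\
a_4&\sim\tfrac43o_1^2-4o_3-16o_6-48o_1o_8-144o_8^2,\\
b_2&\sim-\tfrac1{18}o_1-3o_8,\qquad b_3\sim-\tfrac16o_2-4o_7,\\
b_4&\sim\tfrac29o_1^2-\tfrac13o_3-\tfrac{16}3o_6-24o_1o_8-120o_8^2,\\
b_5&\sim\tfrac23o_1o_2-4o_5-16o_1o_7+64o_2o_8+288o_7o_8,\\
b_6&\sim-\tfrac8{27}o_1^3+o_2^2+\tfrac43o_1o_3-4o_4-\tfrac{32}3o_1o_6-48o_1^2o_8+48o_2o_7\\
&\qquad+288o_7^2-40o_3o_8-480o_6o_8-2592o_1o_8^2-9792o_8^3.
\end{aligned}
\end{align}
Solving \eqref{eq:abX} with $h=1$ gives the part of degree $m_i$ of the $q^0$-term of $\chi_i$:
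\begin{align}
\begin{aligned}
\chi_1&\sim o_1-18o_8,\qquad\chi_2\sim o_2,\qquad\chi_7\sim o_7,\qquad\chi_8\sim o_8,\\
\chi_3&\sim o_3+4o_6+144o_8^2,\qquad\chi_6\sim o_6+4o_1o_8+36o_8^2,\\
\chi_5&\sim o_5+4o_1o_7-19o_2o_8-72o_7o_8,\\
\chi_4&\sim o_4+4o_1o_6+16o_1^2o_8-12o_2o_7-72o_7^2\\
&\qquad+4o_3o_8+96o_6o_8+624o_1o_8^2+2016o_8^3.
\end{aligned}
\label{eq:chitop}
\end{align}
The coordinates of $\varpi_i$ in the basis of simple roots form the $i$th row of the inverse Cartan matrix
\begin{align}
(\varpi_i\cdot\varpi_j)=
\begin{pmatrix}
4&5&7&10&8&6&4&2\\
5&8&10&15&12&9&6&3\\
7&10&14&20&16&12&8&4\\
10&15&20&30&24&18&12&6\\
8&12&16&24&20&15&10&5\\
6&9&12&18&15&12&8&4\\
4&6&8&12&10&8&6&3\\
2&3&4&6&5&4&3&2
\end{pmatrix}.
\label{eq:Cartan}
\end{align}
Comparison of rows gives \eqref{eq:eta} and
\begin{align}
\begin{gathered}
\varpi_8<\varpi_1,\qquad\varpi_7<\varpi_2,\qquad\varpi_1+\varpi_8<\varpi_6<\varpi_3,\\
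\varpi_2+\varpi_8<\varpi_1+\varpi_7<\varpi_5,\\
\varpi_3+\varpi_8<\varpi_2+\varpi_7<\varpi_1+\varpi_6<\varpi_4.
\end{gathered}
\label{eq:ineq}
\end{align}
These inequalities and their sums cover all monomials in \eqref{eq:chitop}.

\end{document}
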